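\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Crt}{\mathrm{Crt}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title{A short proof of topological trivialization for the $(p,k)$ spiked tensor model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Auffinger, Ben Arous and Li that the mean number of deep minima of the $(p,k)$ spiked tensor model converges when the signal is strong. The proof rests on convexity near the signal, B\'ezout's bound, and a replacement of the noise by a linear Gaussian field. It shows that the limiting constant is exactly one, and it also gives the ground state energy. A separate short argument yields the sharp asymptotics of the mean for every signal strength.
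\end{abstract}
\maketitle

\section{Introduction}

A random function of many variables typically has exponentially many critical points. A strong deterministic signal can remove this complexity from the bottom of the landscape, an effect known as topological trivialization \cite{FLD14,F15}. It is usually established by computing the mean number of critical points with random matrix theory. We show that for a strong signal the limit of this mean can be found without that computation.

Let $p,k\ge1$ be integers, let $\lambda\ge0$, and fix a point $\mathbf v_0$ on the sphere of radius $\sqrt N$ in $\RR^N$. The $(p,k)$ spiked tensor model is the function
\[
H_N(\sigma)=N^{-\frac{p-1}2}\sum_{1\le i_1,\dots,i_p\le N}J_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p}-\frac{\lambda N}k\Big(\frac{\sigma\cdot\mathbf v_0}N\Big)^k
\]
on that sphere, with independent standard Gaussian coefficients $J$. Write $L_N=\min H_N$. For intervals $M$ and $E$, let $\Crt_N(M,E)$ count the critical points with overlap $\sigma\cdot\mathbf v_0/N\in M$ and energy $H_N(\sigma)/N\in E$, and let $\Crt_{N,0}(M,E)$ count those of index zero.

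For large $\lambda$, define $m_*=m_*(\lambda)$ and $x_*=x_*(\lambda)$ by
\[
\lambda m_*^{k-2}\sqrt{1-m_*^2}=\sqrt p,\qquad x_*=-\frac{\lambda m_*^k}k-\sqrt{p(1-m_*^2)},
\]
where $m_*$ is the largest root in $(0,1)$. Put $\cP=\{(m_*,x_*)\}$ if $k$ is odd and $\cP=\{(\pm m_*,x_*)\}$ if $k$ is even. Our main result is as follows.

\begin{theorem}\label{thm:main}
There are constants $c,R>0$, depending only on $p$ and $k$, such that the following holds for $\lambda>c$. Let $M\subseteq(-1,1)$ and $E\subseteq(-\infty,0)$ be open intervals such that
\begin{equation}\label{eq:deep}
x<-R\quad\text{or}\quad\lambda|m|^{k-1}>R\qquad\text{for every }(m,x)\in M\times E,
\end{equation}
and such that no point of $\cP$ lies on the boundary of $M\times E$. Then
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\EE[\Crt_{N,0}(M,E)]=\lim_{N\to\infty}\EE[\Crt_N(M,E)]=\#\big(\cP\cap(M\times E)\big).
\end{equation}
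\end{theorem}

Auffinger, Ben Arous and Li \cite[Theorem 1.1]{ABL} consider bounded intervals $E$ with
\begin{equation}\label{eq:cond}
\sup E<-2\sqrt{\frac{p-1}p}-\Big|\frac1p-\frac1k\Big|\lambda .
\end{equation}
Their theorem states that for large $\lambda$ both means tend to a constant $C(\lambda,p,k)>0$ if $(m_*,x_*)\in M\times E$, and to zero otherwise. Their Theorem 1.2 adds that $C\to1$ as $\lambda\to\infty$. We recover both results, with $C=1$. For $p\ge3$, let $-E_0$ be the zero of the complexity of the pure $p$-spin model \cite{ABC13}; its definition is recalled in Appendix \ref{app:exc}.

\begin{corollary}\label{cor:ABL}
Let $M\subseteq(-1,1)$ be an open interval. For all large $\lambda$, \eqref{eq:limit} holds for every bounded open interval $E$ satisfying \eqref{eq:cond}, provided that
\begin{itemize}
\item[(i)] no point of $\cP$ lies on the boundary of $M\times E$;
\item[(ii)] $\sup E\le-E_0$ in the case where $p=k\ge3$ and $0\in\bar M$.
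\end{itemize}
The lower bound on $\lambda$ depends only on $p$ and $k$, unless $p=k\ge3$ and $\sup E>-E_0$, when it also depends on $M$.
\end{corollary}

For $p\ne k$ this is immediate, because \eqref{eq:cond} implies \eqref{eq:deep} for large $\lambda$. It is also immediate if $p=k=1$, if $0\notin\bar M$, or if $\sup E\le-R$. The one remaining case concerns critical points that the noise creates near the equator. We deduce it from Theorem \ref{thm:sharp} in Appendix \ref{app:exc}.

\begin{remark}
Conditions (i) and (ii) and the point $(-m_*,x_*)$ do not appear in \cite[Theorem 1.1]{ABL}, but the statement needs them. For even $k$ the law of $H_N$ is invariant under $\sigma\mapsto-\sigma$, so both poles contribute equally. Proposition \ref{prop:nec} shows, for $p\ge2$, that the conclusion is false whenever (i) or (ii) fails.
\end{remark}

In \cite{ABL} the limit is extracted from sharp asymptotics valid for all $\lambda$. Theorem \ref{thm:main} does not need these, but they too have a short proof. For $p\ge2$ set
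\[
s=\frac{(1-p/k)\lambda m^k-px}{\sqrt{p(p-1)}},\qquad\theta=\frac{\lambda(k-1)m^{k-2}(1-m^2)}{\sqrt{p(p-1)}} .
\]
Under \eqref{eq:cond} we have $s>2$ on $[-1,1]\times\bar E$. Let $u\in(0,1)$ solve $u+1/u=s$, and define
\begin{align*}
S(m,x)&=\frac{1+u^2}2+\frac12\log\frac{(p-1)(1-m^2)}{u^2}-\frac{\lambda^2m^{2k-2}(1-m^2)}{2p}-\frac12\Big(x+\frac{\lambda m^k}k\Big)^2,\\
a(m,x)&=\sqrt{\frac2{p-1}}\,\frac u{(1-m^2)^{3/2}\sqrt{1-u^2}} .
\end{align*}

\begin{theorem}\label{thm:sharp}
Let $p\ge2$, $k\ge1$ and $\lambda\ge0$. Let $M\subseteq(-1,1)$ be an interval and let $E$ be a bounded interval satisfying \eqref{eq:cond}. Then
\begin{equation}\label{eq:sharp}
\EE[\Crt_{N,0}(M,E)]=\frac N{2\pi}\int_M\int_E\big((1-\theta u)_++o(1)\big)\,a\,e^{NS}\,dx\,dm,
\end{equation}
with $o(1)$ uniform on $M\times E$. In particular, if $\bar M\subset(-1,1)$ and $S$ has a unique maximizer on $\bar M\times\bar E$, which is interior and nondegenerate, then
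\begin{equation}\label{eq:laplace}
\EE[\Crt_{N,0}(M,E)]=\Big(\frac{a\,(1-\theta u)_+}{\sqrt{\det\nabla^2S}}+o(1)\Big)e^{NS},
\end{equation}
with all functions evaluated at the maximizer. Both formulas hold for $\Crt_N$ with $|1-\theta u|$ in place of $(1-\theta u)_+$.
\end{theorem}

\begin{remark}
In the notation of \cite{ABL}, $S=S_{p,k}$, $y=-s/\sqrt2$ and $h(y)=2/\sqrt{1-u^2}$. At an interior maximizer, $J(m,y)e^{-S}=u/\sqrt{(p-1)(1-m^2)}$. So when $\theta u<1$, \eqref{eq:laplace} is the formula of \cite[Theorem 1.3]{ABL}, with the factor $e^{-S}$ that accompanies $J(m,y)$ in their proof restored. That formula needs the assumption on the maximizer, whereas \eqref{eq:sharp} also covers maximizers on the boundary.
\end{remark}

The proof of Theorem \ref{thm:main} also gives the ground state formulas of \cite[Theorem 1.7]{ABL}, which were predicted by Ros et al.\ \cite{RBBC19}.

\begin{theorem}\label{thm:gs}
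For $\lambda>c$, almost surely $L_N/N\to x_*$, and the overlap of any ground state (its absolute value, if $k$ is even) tends to $m_*$.
\end{theorem}

Our constant $c$ is not optimal. We do not address the threshold discussed in \cite[Remark 1.8]{ABL}.

We close with related work and an outline. The argument of \cite{ABL} combines the Kac--Rice formula, large deviations for the spectrum of a spiked GOE matrix, the mean Euler characteristic, Plancherel--Rotach asymptotics and Laplace's method. Its ground state theorem also uses the Parisi formula at zero temperature \cite{CS17}. For $k=1$, the value $C=1$ already follows from Belius et al.\ \cite{BCNS22}, who reach the conjectured optimal threshold. Huang and Sellke \cite{HS23} prove trivialization under an external field, with high probability, from Kac--Rice estimates of exponential precision. Further Kac--Rice estimates for spiked models are in \cite{BMMN19,P23,ADD26}. For $p=k$, Jagannath, Lopatto and Miolane \cite{JLM20} found the ground state energy for all $\lambda$.

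Section \ref{sec:main} proves Theorem \ref{thm:main}. Near the signal the Hamiltonian is strongly convex, so it has one critical point there. This is a standard perturbation argument (compare \cite{MBM18}). B\'ezout's bound, whose sharp form for tensors is in \cite{CS13}, turns this statement into one about the mean.

Section \ref{sec:gs} locates the minimum, which is the main step. We cut the noise into small independent pieces and replace each by the linear function with the same value and gradient at the current minimizer. This is Lindeberg's method \cite{L22}, which in spin glasses is normally used to change the law of the couplings \cite{CH06}. We have not seen it used to linearize the noise. Two known facts are close in spirit: the Sudakov--Fernique inequality gives a one-sided comparison with a linear field (see \cite{MR14}), and the mean Euler characteristic of an excursion set depends on a centered Gaussian field of unit variance only through the covariance of its gradient \cite[Chapter 12]{AT07}.

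Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}, independently of Theorem \ref{thm:main}. Appendix \ref{app:facts} collects the standard facts that we use.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We work on the unit sphere $\Sph$, with its geodesic distance $d$, gradient $\nabla$ and Hessian $\nabla^2$. Put $v=\mathbf v_0/\sqrt N$ and $m=m(\sigma)=\sigma\cdot v$. Then $f(\sigma):=H_N(\sqrt N\sigma)/N$ equals $V+X$, where
\[
V(\sigma)=-\frac{\lambda m^k}k,\qquad X(\sigma)=\frac1{\sqrt N}\sum J_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p}.
\]
With $w=v-m\sigma$, so that $|w|^2=1-m^2$, we have
\begin{equation}\label{eq:V}
\nabla V=-\lambda m^{k-1}w,\qquad\nabla^2V=\lambda m^kI-\lambda(k-1)m^{k-2}ww^T .
\end{equation}

For a smooth function $A$, let $\|A\|$ be the largest value of $|A|$, $|\nabla A|$ and $\|\nabla^2A\|_{\rm op}$ on $\Sph$. Let $D=p+k$. By Lemma \ref{lem:net} we can fix $K=K(p,k)>2\sqrt p$ such that
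\begin{equation}\label{eq:K}
\PP(\|X\|>K/3)\le(2D)^{-N}\qquad\text{for all }N.
\end{equation}
Fix $m_0=m_0(k)\in(0,1)$ such that
\begin{equation}\label{eq:m0}
m^k-(k-1)m^{k-2}(1-m^2)\ge\tfrac12\qquad\text{for }m\in[m_0,1].
\end{equation}
Let $U=\{\sigma:m(\sigma)\ge m_0\}$, a geodesically convex cap, and let $R=2K/\sqrt{1-m_0^2}$. Finally, choose $c$ so that $\lambda>c$ implies
\begin{equation}\label{eq:c}
\frac\lambda2>K+2,\qquad\frac{\lambda(1-m_0^k)}k>2K,\qquad\frac{\lambda m_0^k}k>K+R,\qquad\lambda m_0^{k-2}\sqrt{1-m_0^2}>\sqrt p .
\end{equation}
We assume $\lambda>c$ in this section and the next. The theorem follows from two propositions, the first of which is deterministic.

\begin{proposition}\label{prop:convex}
Let $F=V+A$ with $\|A\|\le K$.
\begin{itemize}
\item[(a)] $F$ has exactly one critical point $\tau$ in $U$. It has index zero, and
\begin{equation}\label{eq:growth}
F(\sigma)\ge F(\tau)+d(\sigma,\tau)^2\qquad\text{for all }\sigma\in U.
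\end{equation}
\item[(b)] Every critical point outside $U\cup(-U)$ satisfies $F\ge-R$ and $\lambda|m|^{k-1}\le R$.
\item[(c)] $F<-R$ on $U$. If $k$ is odd, then $F>0$ on $-U$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:loc}
Let $\tau$ minimize $f$ on $U$. Then $(m(\tau),f(\tau))\to(m_*,x_*)$ in probability.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions \ref{prop:convex} and \ref{prop:loc}]
Suppose that $\|X\|\le K$. By Proposition \ref{prop:convex} and \eqref{eq:deep}, the only critical points that can be counted are $\tau$ and, for even $k$, its counterpart $\tau'$ in $-U$. The latter is obtained by replacing $v$ with $-v$, which leaves $f$ unchanged. Both have index zero. By Proposition \ref{prop:loc}, their overlaps and energies converge in probability to the points of $\cP$, none of which is on the boundary of $M\times E$.

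Hence both counts equal $\#(\cP\cap(M\times E))$ with probability tending to one, and both are at most $2$ when $\|X\|\le K$. By Lemma \ref{lem:bezout} they are almost surely at most $D^{N+1}$. So by \eqref{eq:K} the event $\|X\|>K$ contributes at most $D2^{-N}$ to either mean.
\end{proof}

We prove Proposition \ref{prop:convex} now and Proposition \ref{prop:loc} in the next section.

\begin{proof}[Proof of Proposition \ref{prop:convex}]
By \eqref{eq:V} and \eqref{eq:m0}, $\nabla^2F\succeq(\lambda/2-K)I\succeq2I$ on $U$. The second inequality in \eqref{eq:c} gives $F(v)<\min_{\partial U}F$, so the minimum over $U$ is attained at a critical point. Taylor's formula along geodesics gives \eqref{eq:growth} for any critical point $\tau\in U$, and \eqref{eq:growth} can hold for only one point. This proves (a).

At a critical point with $|m|<m_0$ we have $\lambda|m|^{k-1}\sqrt{1-m^2}=|\nabla A|\le K$. Therefore $|V|\le\lambda|m|^{k-1}\le R/2$, and (b) follows since $K\le R/2$. Part (c) follows from the third inequality in \eqref{eq:c}.
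\end{proof}

\section{The ground state}\label{sec:gs}

Let $Z$ be a standard Gaussian variable independent of $J$, and let $g\sim\mathcal N(0,\frac pNI_N)$. We compare the centered Gaussian fields
\[
\tilde X(\sigma)=X(\sigma)+\sqrt{\frac{p-1}N}\,Z\qquad\text{and}\qquad Y(\sigma)=g\cdot\sigma .
\]
The added constant vanishes as $N\to\infty$. It is chosen so that, by Lemma \ref{lem:cov},
\begin{equation}\label{eq:jet}
\tilde X(\tau)\,\tau+\nabla\tilde X(\tau)\sim\mathcal N\big(0,\tfrac pNI_N\big)\qquad\text{for every fixed }\tau\in\Sph .
\end{equation}

\begin{lemma}\label{lem:swap}
Let $\psi:\RR\to[0,1]$ be $1$-Lipschitz and put $\Psi(A)=\psi(\min_U(V+A))$. Then $\EE\Psi(\tilde X)-\EE\Psi(Y)\to0$ as $N\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:linear}
We have $\min_U(V+Y)\to x_*$ in probability. Moreover, $m_*>m_0$ and $x_*'(\lambda)=-m_*^k/k$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:loc} assuming Lemmas \ref{lem:swap} and \ref{lem:linear}]
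Write $G_N(\lambda)=\min_Uf$. The two lemmas, with $\psi(t)=\min\{1,|t-x_*|\}$, show that $G_N(\lambda)\to x_*(\lambda)$ in probability for every $\lambda>c$. For the overlap we use Griffiths' convexity argument. Taking $\tau$ as a trial point at signal strengths $\lambda\pm\eta$, with $0<\eta<\lambda-c$, gives
\begin{equation}\label{eq:griffiths}
\frac{G_N(\lambda+\eta)-G_N(\lambda)}\eta\le-\frac{m(\tau)^k}k\le\frac{G_N(\lambda)-G_N(\lambda-\eta)}\eta .
\end{equation}
As $N\to\infty$ and then $\eta\to0$, both bounds tend to $-m_*^k/k$. Since $m(\tau)>0$, we get $m(\tau)\to m_*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:swap}]
Since $\|Y\|=|g|\to\sqrt p$ in probability, the choice of $K$ gives
\[
\delta_N:=\PP(\|\tilde X\|>K/2)+\PP(\|Y\|>K/2)\to0 .
\]
We claim that for every $\eps>0$ and every deterministic $A$ with $\|A\|\le K$,
\begin{equation}\label{eq:step}
\big|\EE\Psi(A+\eps\tilde X)-\EE\Psi(A+\eps Y)\big|\le K^3\eps^3+\delta_N .
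\end{equation}
Let $\tau$ be the minimizer of $F=V+A$ on $U$. It is deterministic, so by \eqref{eq:jet} we may couple the fields by taking $g=\tilde X(\tau)\tau+\nabla\tilde X(\tau)$. Then $\tilde X$ and $Y$ have the same value and gradient at $\tau$. Outside an event of probability at most $\delta_N$ both have norm at most $K/2$, and then
\[
|\tilde X(\sigma)-Y(\sigma)|\le K\,d(\sigma,\tau)^2\qquad\text{for all }\sigma .
\]
If $B$ is either field and $\sigma$ minimizes $F+\eps B$ on $U$, then \eqref{eq:growth} gives
\[
d(\sigma,\tau)^2\le F(\sigma)-F(\tau)\le\eps\big(B(\tau)-B(\sigma)\big)\le\eps K\,d(\sigma,\tau).
\]
So both minima are attained within distance $\eps K$ of $\tau$. There $F+\eps\tilde X$ and $F+\eps Y$ differ by at most $K^3\eps^3$, which proves \eqref{eq:step}.

Now take independent copies $\tilde X_1,\dots,\tilde X_r$ of $\tilde X$ and $Y_1,\dots,Y_r$ of $Y$. Put $\eps=r^{-1/2}$ and
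\[
A_j=\eps\sum_{i<j}\tilde X_i+\eps\sum_{i>j}Y_i .
\]
The two terms are distributed as multiples of $\tilde X$ and $Y$ by factors in $[0,1]$, so $\PP(\|A_j\|>K)\le\delta_N$. Moreover,
\[
A_1+\eps Y_1\overset d=Y,\qquad A_j+\eps\tilde X_j=A_{j+1}+\eps Y_{j+1},\qquad A_r+\eps\tilde X_r\overset d=\tilde X .
\]
As $A_j$ is independent of $\tilde X_j$ and $Y_j$, we can apply \eqref{eq:step} conditionally on $A_j$ and sum over $j$. This gives
\[
|\EE\Psi(\tilde X)-\EE\Psi(Y)|\le K^3r^{-1/2}+2r\delta_N .
\]
Let $N\to\infty$ and then $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
The minimum of $Y$ over the points of overlap $m$ is
\[
m\,(g\cdot v)-\sqrt{1-m^2}\,\big|g-(g\cdot v)v\big| .
\]
Since $g\cdot v\to0$ and $|g|\to\sqrt p$, the variable $\min_U(V+Y)$ converges in probability to the minimum over $[m_0,1]$ of $\phi(m)=-\lambda m^k/k-\sqrt{p(1-m^2)}$. We have
\[
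\phi'(m)=\frac m{\sqrt{1-m^2}}\big(\sqrt p-\lambda\rho(m)\big),\qquad\rho(m)=m^{k-2}\sqrt{1-m^2}.
\]
On $[m_0,1)$ the derivative $\rho'$ has the sign of $(k-2)(1-m^2)-m^2$, which is negative by \eqref{eq:m0}. Also $\lambda\rho(m_0)>\sqrt p$ by \eqref{eq:c}, and $\rho(1)=0$. So $m_*\in(m_0,1)$ is the minimizer of $\phi$, and the minimum is $x_*$. By the implicit function theorem $m_*$ is smooth in $\lambda$. Since $\phi'(m_*)=0$, it follows that $x_*'(\lambda)=-m_*^k/k$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:gs}]
The minimum $G_N(\lambda)$ is an $N^{-1/2}$-Lipschitz function of $J$. By Gaussian concentration \eqref{eq:conc} and the Borel--Cantelli lemma, its convergence to $x_*$ is almost sure. By \eqref{eq:griffiths} with rational $\eta$, so is the convergence of $m(\tau)$. The same holds for $\tau'$ when $k$ is even. By \eqref{eq:K}, almost surely $\|X\|\le K$ for all large $N$. Proposition \ref{prop:convex} then shows that every ground state is $\tau$ or, for even $k$, $\tau'$.
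\end{proof}

\section{Sharp asymptotics for all signal strengths}\label{sec:sharp}

Let $n=N-1$ and $W=(G+G^T)/\sqrt{2N}$, where $G$ is an $n\times n$ matrix of independent standard Gaussians. Theorem \ref{thm:sharp} reduces to one estimate for this GOE matrix.

\begin{proposition}\label{prop:det}
Let $e$ be a unit vector, $s=u+1/u$ and $Q=W+sI-\theta ee^T$. Put $\Delta_N=u^{-n}\exp(Nu^2/2)/\sqrt{1-u^2}$. Uniformly for $(u,\theta)$ in compact subsets of $(0,1)\times\RR$,
\[
\frac{\EE|\det Q|}{\Delta_N}\to|1-\theta u|,\qquad\frac{\EE\big[|\det Q|\,\mathbf 1_{\{Q\succ0\}}\big]}{\Delta_N}\to(1-\theta u)_+ .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sharp} assuming Proposition \ref{prop:det}]
By Lemma \ref{lem:cov} and \eqref{eq:V}, given $f(\sigma)=x$ and $\nabla f(\sigma)=0$, the Hessian has the law of $\sqrt{p(p-1)}\,Q$ with $e=w/|w|$. Insert the Gaussian density of $(f,\nabla f)$ in the Kac--Rice formula \eqref{eq:KR} and integrate over the points of overlap $m$. This expresses $\EE[\Crt_N(M,E)]$ as the integral over $M\times E$ of
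\[
\gamma_N(p-1)^{\frac n2}(1-m^2)^{\frac{N-3}2}\exp\Big(-\frac{N\lambda^2m^{2k-2}(1-m^2)}{2p}-\frac N2\Big(x+\frac{\lambda m^k}k\Big)^2\Big)\EE|\det Q|,
\]
where, by Stirling's formula,
\[
\gamma_N=\frac{2\pi^{n/2}}{\Gamma(n/2)}\Big(\frac N{2\pi}\Big)^{N/2}\sim\frac{N\exp(N/2)}{\sqrt2\,\pi}.
\]
For $\Crt_{N,0}$ one inserts $\mathbf 1_{\{Q\succ0\}}$ in the expectation. Since $E$ is bounded and satisfies \eqref{eq:cond}, the pair $(u,\theta)$ stays in a compact subset of $(0,1)\times\RR$. Proposition \ref{prop:det} now gives \eqref{eq:sharp} and its analogue for $\Crt_N$. Laplace's method gives \eqref{eq:laplace}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
To obtain uniformity, we allow $(u,\theta)$ to depend on $N$ and to converge in $(0,1)\times\RR$. Let $B=W+sI$, with eigenvalues $b_1,\dots,b_n$.

\emph{The signed determinant.} Only involutions contribute to the mean of the permutation expansion of $\det B$. This gives the classical identity
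\[
\EE\det B=\sum_j\binom n{2j}(2j-1)!!\,\Big(-\frac1N\Big)^js^{n-2j}=\EE\Big(s+\frac{iZ}{\sqrt N}\Big)^n,
\]
with $Z$ standard Gaussian. Shifting the contour by $Z\mapsto Z+iu\sqrt N$ yields
\[
\EE\det B=u^{-n}\exp(Nu^2/2)\;\EE\Big[\Big(1+\frac{iuZ}{\sqrt N}\Big)^n\exp(-iu\sqrt NZ)\Big].
\]
The integrand converges to $\exp(u^2Z^2/2)$ and is bounded by it in modulus. As $u$ stays away from $1$, dominated convergence gives $\EE\det B\sim\Delta_N$.

\emph{A truncation.} Fix $\eta>0$ with $s>2+2\eta$ for all $N$, and put $T=\prod_i\max\{|b_i|,\eta\}$. We use concentration of $\log T$, as in \cite{GZ00,BBM22}. By the Hoffman--Wielandt inequality, $\log T$ is a $(\sqrt2/\eta)$-Lipschitz function of $G$. So \eqref{eq:conc} and Jensen's inequality give $\EE T^2\le\exp(4/\eta^2)(\EE T)^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:tilt}
\EE[T\xi_N]/\EE T\to\xi
\end{equation}
whenever the variables $\xi_N$ are uniformly bounded and converge in probability to a constant $\xi$.

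\emph{Conclusion.} Almost surely $\det Q=(1-\theta\,e^TB^{-1}e)\det B$. It follows that $|\det Q|\le(1+|\theta|/\eta)T$. With probability tending to one, all the $b_i$ exceed $\eta$. In that case $T=\det B$. Also $Q$ is then positive definite on $e^\perp$, so $Q\succ0$ exactly when $\det Q>0$.

By orthogonal invariance, $e^TB^{-1}e$ has the law of $\sum_iZ_i^2b_i^{-1}/\sum_iZ_i^2$, with independent standard Gaussians $Z_i$ independent of $W$. By Chebyshev's inequality and the semicircle law, it converges in probability to $\frac1{2\pi}\int_{-2}^2\frac{\sqrt{4-t^2}}{s+t}\,dt=u$. Therefore the bounded variables
\[
\frac{\det B}T,\qquad\frac{|\det Q|}T,\qquad\frac{|\det Q|\,\mathbf 1_{\{Q\succ0\}}}T
\]
converge in probability to $1$, $|1-\theta u|$ and $(1-\theta u)_+$. Applying \eqref{eq:tilt} to the first gives $\EE T\sim\Delta_N$. Applying it to the other two proves the proposition.
\end{proof}

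\appendix

\section{Standard facts on Gaussian polynomials and random matrices}\label{app:facts}

We write $\partial$ for Euclidean derivatives. By homogeneity, $\nabla^2X$ is the restriction of $\partial^2X-pXI$ to the tangent space.

\begin{lemma}\label{lem:cov}
At a fixed point of $\Sph$ we have $X\sim\mathcal N(0,\frac1N)$, $\nabla X\sim\mathcal N(0,\frac pNI_{N-1})$ and $\nabla^2X+pXI\overset d=\sqrt{p(p-1)}\,W$, and these three are independent.
\end{lemma}

\begin{proof}
The covariance $(\sigma\cdot\sigma')^p/N$ of $X$ is rotation invariant, so we may take the point $(0,\dots,0,1)$. The three quantities then involve the coefficients $J$ with exactly zero, one and two indices different from $N$, respectively. Counting these coefficients gives the variances.
\end{proof}

\begin{lemma}\label{lem:net}
For $t>0$, $\PP(\|X\|>t)\le2(5p)^{pN}\exp(-Nt^2/(8p^4))$.
\end{lemma}

\begin{proof}
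Let $\Lambda$ be the maximum of $N^{-1/2}|\sum J_{i_1,\dots,i_p}\sigma^1_{i_1}\cdots\sigma^p_{i_p}|$ over unit vectors $\sigma^1,\dots,\sigma^p$. Then $\|X\|\le p^2\Lambda$. The sphere has a $\frac1{2p}$-net with at most $(5p)^N$ points. By multilinearity, the maximum over $p$-tuples from the net is at least $\Lambda/2$. Each tuple gives an $\mathcal N(0,1/N)$ variable, and a union bound finishes the proof.
\end{proof}

\begin{lemma}\label{lem:bezout}
Almost surely, $f$ has at most $(p+k)^{N+1}$ critical points.
\end{lemma}

\begin{proof}
Critical points correspond to zeros $(\sigma,\mu)\in\RR^{N+1}$ of
\[
\Phi_J(\sigma,\mu)=\big(\partial f(\sigma)-\mu\sigma,\ |\sigma|^2-1\big),
\]
a system of $N+1$ polynomials of degree at most $p+k$. For $\sigma\in\Sph$, the linear map $J\mapsto\partial X(\sigma)=\nabla X(\sigma)+pX(\sigma)\sigma$ is onto $\RR^N$ by Lemma \ref{lem:cov}, and $|\sigma|^2$ has nonzero gradient. So $0$ is a regular value of $(J,\sigma,\mu)\mapsto\Phi_J(\sigma,\mu)$. By the parametric form of Sard's theorem \cite[Chapter 2, \S3]{GP74}, it is a regular value of $\Phi_J$ for almost every $J$. By B\'ezout's bound \cite[\S11.5]{BCR98}, the number of nonsingular zeros of a square polynomial system is at most the product of the degrees.
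\end{proof}

The remaining facts are not used for Theorem \ref{thm:main}. The first three can be found in \cite[Chapter 2]{AGZ10}.

\emph{Gaussian concentration.} If $\Phi$ is an $L$-Lipschitz function of a standard Gaussian vector, then
\begin{equation}\label{eq:conc}
\EE\exp\big(t(\Phi-\EE\Phi)\big)\le\exp(t^2L^2/2)\qquad\text{for all }t\in\RR .
\end{equation}

\emph{The Hoffman--Wielandt inequality.} The vector of ordered eigenvalues of a symmetric matrix is $1$-Lipschitz from the Hilbert--Schmidt norm to the Euclidean norm.

\emph{The semicircle law.} In probability, the empirical spectral measure of $W$ converges weakly to $\frac1{2\pi}\sqrt{4-t^2}\,dt$ on $[-2,2]$, and $\|W\|_{\rm op}\to2$.

\emph{The Kac--Rice formula} \cite[Theorem 12.1.1]{AT07}. For $p\ge2$, the Gaussian vector $(f,\nabla f,\nabla^2f)(\sigma)$ is nondegenerate by Lemma \ref{lem:cov}. If $\varphi_\sigma$ is the density of $(f,\nabla f)(\sigma)$, then
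\begin{equation}\label{eq:KR}
\EE[\Crt_N(M,E)]=\int_{m(\sigma)\in M}\int_E\EE\big[|\det\nabla^2f(\sigma)|\bigm|f(\sigma)=x,\ \nabla f(\sigma)=0\big]\varphi_\sigma(x,0)\,dx\,d\sigma .
\end{equation}
The same holds for $\Crt_{N,0}$ with the indicator of $\nabla^2f(\sigma)\succ0$ inside the expectation.

\section{The case $p=k$ and the exceptional intervals}\label{app:exc}

Let $p=k\ge2$. Then $u$ depends only on $x$. The function $\Theta(x)=S(0,x)$, defined for $x<-2\sqrt{(p-1)/p}$, is the complexity of the pure $p$-spin model. It satisfies
\[
\Theta'(x)=\sqrt{\frac{p-1}p}\Big(\frac1u-\frac u{p-1}\Big)>0 .
\]
At the right endpoint it tends to $\frac12\log(p-1)-\frac{p-2}p$, which is zero for $p=2$ and positive for $p\ge3$. For $p\ge3$ the derivative is bounded away from zero, and $2\Theta(-\sqrt p)=2\log t-t+1/t<0$ with $t=p-1$. In that case $\Theta$ has a unique zero $-E_0$, and $E_0^2<p$.

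\begin{proof}[End of the proof of Corollary \ref{cor:ABL}]
It remains to treat $p=k=2$, and $p=k\ge3$ with $\sup E\le-E_0$. Let $\delta=(R/\lambda)^{1/(p-1)}$, which is less than $m_*$ by \eqref{eq:c}. The proof of Theorem \ref{thm:main} gives \eqref{eq:limit} for the critical points with $(m,x)$ outside $[-\delta,\delta]\times[-R,0]$. By Theorem \ref{thm:sharp}, it suffices to show that $N\iint e^{NS}\to0$, where the integral is over $|m|\le\delta$ and $x\in E\cap[-R,0]$. With $b=\lambda m^{p-1}$, the definition of $S$ gives
\[
S(m,x)\le\Theta(x)-\frac{m^2}2-\frac{b^2(1-\delta^2)}{2p}+\frac{|xbm|}p .
\]
If $p=2$, then $b=\lambda m$ and the last two terms have a nonpositive sum for large $\lambda$. Hence $S\le\Theta(\sup E)<0$. If $p\ge3$, we maximize over $b$ and use $x^2\le E_0^2+2R|x+E_0|$ and $E_0^2<p$. For small $\delta$ this gives
\[
S(m,x)\le\Theta(x)+\frac{m^2}2\Big(\frac{x^2}{p(1-\delta^2)}-1\Big)\le-\kappa\big(|x+E_0|+m^2\big)
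\]
with $\kappa=\kappa(p)>0$. So $N\iint e^{NS}=O(N^{-1/2})$.
\end{proof}

Finally we show that the two provisos in Corollary \ref{cor:ABL} cannot be removed.

\begin{proposition}\label{prop:nec}
Let $p\ge2$, $k\ge1$, and let $\lambda$ be large. Let $M\subseteq(-1,1)$ and $E$ be nonempty bounded open intervals, with $E$ satisfying \eqref{eq:cond}. If \textup{(i)} or \textup{(ii)} fails, then
\[
\liminf_{N\to\infty}\EE[\Crt_{N,0}(M,E)]>\#\big(\cP\cap(M\times E)\big).
\]
\end{proposition}

\begin{proof}
If (ii) fails, choose $x\in E$ with $\Theta(x)>0$. Near $(0,x)$ we have $S>0$ and $\theta u<1$. Since $0\in\bar M$, the mean grows exponentially by \eqref{eq:sharp}.

If (i) fails, let $z\in\cP$ lie on the boundary of $M\times E$. Small open boxes around $z$ satisfy \eqref{eq:deep} and \eqref{eq:cond}, and their mean counts tend to $1$ by Theorem \ref{thm:main}. At $z$ we have $\theta=(k-1)\sqrt{(1-m_*^2)/(p-1)}$, which is less than $1$ for large $\lambda$. So \eqref{eq:sharp} forces the supremum of $S$ over each such box to be zero. Thus $S(z)=0$ and $\nabla S(z)=0$, and $NS$ is bounded below within distance $N^{-1/2}$ of $z$. The part of $M\times E$ within this distance has area of order $1/N$, so by \eqref{eq:sharp} its contribution to the mean stays bounded away from zero. In addition, a small box around any point of $\cP$ inside $M\times E$ contributes $1+o(1)$.
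\end{proof}

\end{document}
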